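\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Ad{\operatorname{Ad}}
\def\End{\operatorname{End}}
\def\GL{\operatorname{GL}}
\def\GSp{\operatorname{GSp}}
\def\Mat{\operatorname{Mat}}
\def\PSp{\operatorname{PSp}}
\def\Sp{\operatorname{Sp}}
\def\Tr{\operatorname{Tr}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
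\numberwithin{equation}{section}

\begin{document}

\title[An open image theorem in unbounded degree]{A polynomial open image theorem for abelian varieties over number fields of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field $K$, with geometric endomorphism ring $\Z$. Effective forms of Serre's open image theorem that rest on the isogeny estimates of Masser and W\"ustholz weaken as $[K:\Q]$ grows. We show that the degree may be replaced by $[K:\Q]/n$, where $n$ counts primes of small norm at which $A$ has generic reduction. In every dimension, we bound the index of the adelic Galois image in $\Sp_{2g}(\hat{\Z})$ by a power of the product of this ratio, the norm of the primes, and the Faltings height. When two fixed primes split completely in $K$ and the reduction above them is generic, the bound is a power of the height alone. We deduce a bound for the image conductor of $A$.
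\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field $K$. The absolute Galois group $G_K$ acts on the torsion of $A$ through a representation
\[ \rho_A : G_K \to \GSp_{2g}(\hat{\Z}), \]
whose image we call $G$. Serre \cite{Se2} proved that $G$ is open if $\End_{\overline{K}}(A) = \Z$ and $g$ is $2$, $6$, or odd. An open image is measured by its index and by its level $m_A$, the \textit{image conductor}. Jones \cite{Jo} for $g=1$, and Mayle \cite{May} for all $g$, showed that
\begin{equation} \label{mayle}
m_A \leq 2 \cdot \mathcal{B}_A \cdot [\GSp_{2g}(\hat{\Z}) : G].
\end{equation}
Here $\mathcal{B}_A$ is the product of the rational primes that ramify in $K$ or lie below a prime of bad reduction, with the prime $2$ included when $g = 2$. This leaves the problem of bounding the index.

Write $h(A)$ for the larger of $1$ and the stable Faltings height of $A$. The main tool for that problem is the following theorem; see \cite{GR1,GR2} for explicit versions.

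\begin{theorem}[Masser--W\"ustholz \cite{MW1,MW2,MW3}] \label{MW}
Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field $K$, and put $R = (2 [K:\Q] h(A))^{c}$, for a suitable $c$ depending only on $g$.
\begin{enumerate}
\item If $B$ is isogenous to $A$ over $K$, then there is an isogeny $A \to B$ of degree at most $R$.
\item If $\End_{\overline{K}}(A) \neq \Z$, then some endomorphism $e \notin \Z$ has $\Tr(e e^\dagger) \leq R$, where $\dagger$ is the Rosati involution.
\end{enumerate}
\end{theorem}

From such estimates, Lombardo \cite{Lo} bounded the adelic index of an elliptic curve by a power of $[K:\Q]h(A)$. In arbitrary dimension, Zywina \cite{Zy} controlled the $\ell$-adic image for all $\ell$ beyond a power of $[K:\Q]$, $h(A)$, and the norm of one auxiliary prime. All of these bounds grow with $[K:\Q]$. Some dependence on $K$ is unavoidable, since adjoining torsion points shrinks $G$ and leaves $h(A)$ unchanged. We show that the degree matters only through the proportion of small primes in $K$.

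Call a prime $v$ of $K$ \textit{generic} if $A$ has good reduction at $v$ and the eigenvalues of Frobenius generate a multiplicative group of rank $g+1$, the largest possible. If $G$ is open, the generic primes have density one \cite{Se2}. For elliptic curves they are the ordinary primes.

\begin{theorem} \label{main}
For each $g \geq 1$ there is a constant $\kappa$ with the following property. Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field $K$, with $\End_{\overline{K}}(A) = \Z$. Assume that above each of two distinct rational primes there are at least $n \geq 1$ generic primes of norm at most $q$, and put
\[ \Theta \coloneqq q \cdot \frac{[K:\Q]}{n} \cdot h(A). \]
Then
\[ [\Sp_{2g}(\hat{\Z}) : G \cap \Sp_{2g}(\hat{\Z})] \leq \Theta^{\kappa}. \]
If the assumption holds above only one rational prime $p$, then the same bound holds for the Galois image in $\prod_{\ell \neq p} \GSp_{2g}(\Z_\ell)$.
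\end{theorem}

The choice $n=1$ is available for every $A$ with open image, and gives a polynomial bound for the adelic index in any dimension. Our interest is in large $n$. Suppose that $p_1 < p_2$ split completely in $K$ and that at least half of the primes above each are generic. The bound is then $(2 p_2 h(A))^\kappa$, whatever the degree and discriminant of $K$.

The multiplier of $\rho_A$ is the cyclotomic character, so (\ref{mayle}) gives the following.

\begin{corollary}
Under the first assumption of Theorem \ref{main}, we have
\[ m_A \leq 2 \cdot \mathcal{B}_A \cdot [K \cap \Q^{\mathrm{ab}} : \Q] \cdot \Theta^{\kappa}. \]
\end{corollary}

\begin{remark}
The heart of the proof is Proposition \ref{prop-2}, which replaces $[K:\Q]h(A)$ by $\Theta$ in the effective Tate conjecture of \cite{MW4}, away from $p$ and for $\End_{\overline{K}}(A) = \Z$. It needs only that Frobenius has distinct eigenvalues. In particular, let $E$ be an elliptic curve without complex multiplication over a totally $p$-adic number field, with good reduction above $p$. Then each cyclic isogeny of $E$ over that field, of degree prime to $p$, has degree at most $(p\,h(E))^{\kappa}$ for an absolute constant $\kappa$.
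\end{remark}

\begin{remark}
One cannot count all primes of good reduction. Let $E/\Q$ be supersingular at two primes $p_1,p_2 \geq 5$, and let $K$ be the field cut out by its projective representation modulo a large prime. The square of Frobenius at $p_i$ is a scalar, a fact exploited in \cite{Ha}. So every prime of $K$ above $p_i$ is unramified of norm at most $p_i^2$, and yet the index is unbounded.

Nor can one remove the height. Fix ordinary elliptic curves over $\F_{p_1}$ and $\F_{p_2}$, and a large prime $\ell$ split in both Frobenius fields. Moret-Bailly's theorem \cite{MB}, applied to $Y_0(\ell)$, gives a field split at $p_1$ and $p_2$ and a curve over it with an $\ell$-isogeny, ordinary reduction above both primes, and non-integral $j$-invariant.
\end{remark}

\begin{remark}
Theorem \ref{main} does not reach the two central questions of the subject. It does not remove the height when the degree is fixed, as Serre's uniformity question asks. It also gives no new case of the Mumford--Tate conjecture, because the existence of a generic prime is assumed. We have not computed $\kappa$.
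\end{remark}

\begin{remark}
The proof runs as follows. A Galois-stable subgroup of a power of $A$ gives a point on a Hecke correspondence. The correspondence has enormous degree, but it solves a fixed system of differential equations, and many conjugates of our point crowd into a few $p$-adic discs on it. This forces the point onto a subvariety of small degree and height along which the subgroup persists. We then move to a point of small degree on that subvariety and apply Theorem \ref{MW} there.

Several of the ingredients are old. The use of small residue fields in unbounded degree is due to Bombieri and Zannier \cite{BZ}. Our auxiliary polynomials resemble those of Heath-Brown \cite{HB} and Walsh \cite{Wa}, and treating an isogeny as a leaf of a foliation follows the Chudnovskys and Bost \cite{Bo}. The choice of the new point adapts an argument of Masser \cite{Ma}.
\end{remark}

\section{Notation and preliminaries}

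\subsection{Notation}
The letters $p$ and $\ell$ stand for primes, and $\tau(N)$ is the number of divisors of $N$. Implied constants depend only on $g$. In an expression $S^{O(1)}$ we always have $S \geq 2$. The absolute logarithmic height of a point $z$ of affine space is $h(z)$.

For a set of primes $\cL$, put $\Z_\cL = \prod_{\ell \in \cL} \Z_\ell$. The $\ell$-adic component of a subgroup $G \subseteq \GSp_{2g}(\Z_\cL)$ is $G_\ell$. For a closed subgroup $H \subseteq \GSp_{2g}(\Z_\ell)$, we write $\Z_\ell[H]$ for its span in $\Mat_{2g}(\Z_\ell)$, and $H^J$ for the closed subgroup generated by the $J$th powers. The quotient $H/H^J$ is a compact $\ell$-adic Lie group of finite exponent, so it is finite.

\subsection{Symplectic groups} \label{symp}
Let $\fg = \mathfrak{sp}_{2g}$. For $\gamma \in \GSp_{2g}$, the characteristic polynomial of $\Ad \gamma$ on $\fg$ is divisible by $(X-1)^g$. Let $\Delta(\gamma)$ be the discriminant of its quotient by $(X-1)^{g-1}$. This is a regular function on $\GSp_{2g}$ over $\Z$. Over $\C$, it is nonzero exactly when $\gamma$ lies in a maximal torus whose $2g^2$ roots take distinct values, different from $1$, at $\gamma$.

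Let $\Gamma(\ell^b)$ be the kernel of $\Sp_{2g}(\Z_\ell) \to \Sp_{2g}(\Z/\ell^b\Z)$, and assume that $\ell^b > 2$. We use three standard facts.
\begin{enumerate}
\item[(a)] The group $\Gamma(\ell^b)/\Gamma(\ell^{2b})$ is isomorphic to $\fg(\Z/\ell^b\Z)$, compatibly with conjugation.
\item[(b)] Raising to the power $\ell$ maps $\Gamma(\ell^b)/\Gamma(\ell^{b+1})$ isomorphically onto $\Gamma(\ell^{b+1})/\Gamma(\ell^{b+2})$. So a closed subgroup of $\Gamma(\ell^b)$ that maps onto $\Gamma(\ell^b)/\Gamma(\ell^{b+1})$ equals $\Gamma(\ell^b)$.
\item[(c)] If $b \geq 2$, the closed commutator subgroup of $\Gamma(\ell^b)$ contains $\Gamma(\ell^{2b+1})$. This follows from (b) and the inclusion $2\fg(\Z) \subseteq [\fg(\Z),\fg(\Z)]$.
\end{enumerate}

\subsection{Sizes}
The \textit{size} of a nonzero polynomial $F$ with integer coefficients is $\deg F + \log \|F\|_1$. The \textit{size} of a $\Q$-irreducible affine variety is the sum of its degree and its height, as defined in \cite[\S 1.2]{KPS}. All affine spaces below have dimension $O(1)$.

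\begin{lemma} \label{sizes}
Let $Z$ be a $\Q$-irreducible affine variety of size at most $S$.
\begin{enumerate}
\item If $F$ has size at most $S$, each component of $Z \cap \{F = 0\}$ has size at most $S^{O(1)}$.
\item Suppose that the coordinates $X_1, \dots, X_s$ are algebraically independent on $Z$ and that the coordinate $Y$ is algebraic over them. Then the irreducible polynomial $P_Y \in \Z[X_1,\dots,X_s,Y]$ that vanishes on $Z$ has size at most $S^{O(1)}$.
\item The polynomials of degree less than $m$ restrict to a space of functions on $Z$ of dimension at most $(\deg Z)\, m^{\dim Z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from the arithmetic B\'ezout inequality and the bound for the height of a projection \cite[\S 2.2]{KPS}. For (3), see \cite{Ch}.
\end{proof}

\section{Subgroups of symplectic groups} \label{groups}

We fix two constants. The first is $\ell_0 \geq 4g+1$, large enough that Nori's theorem \cite[Theorem B]{No} applies to $\GL_{2g}(\F_\ell)$ for $\ell > \ell_0$. For the second, recall Jordan's theorem: there is a $j$ such that every finite subgroup of $\GL_{2g}$ over a field, of order invertible in that field, has an abelian normal subgroup of index at most $j$. Let $J$ be a common multiple of $j!$, of $(2g)!$, and of the orders of $\GL_{2g}(\Z/\ell^2\Z)$ for $\ell \leq \ell_0$.

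\subsection{The adjoint representation}

\begin{lemma} \label{complex}
Let $H \subseteq \GSp_{2g}(\C)$ be a subgroup containing an element $\gamma$ with $\Delta(\gamma) \neq 0$. If the $J$th powers of the elements of $H$ act irreducibly on $\C^{2g}$, then $H$ acts irreducibly on $\fg(\C)$.
\end{lemma}
\begin{proof}
We may assume that $H$ is Zariski closed and contains the scalars. It is reductive, being irreducible. Let $\fh$ be the Lie algebra of $H \cap \Sp_{2g}$. If $\fh = 0$, then the $J$th powers commute by Jordan's theorem, which is impossible. So $\fh \neq 0$.

Let $T$ be the maximal torus containing $\gamma$. As $\Delta(\gamma) \neq 0$, the space $\fh$ is a sum of root spaces and a subspace of $\operatorname{Lie} T$. Hence the normalizer $\fh'$ of $\fh$ in $\fg(\C)$ is reductive of maximal rank, and $\C^{2g}$ is multiplicity free under $\fh'$. The group $H$ permutes the irreducible summands and the $J$th powers fix each one. Therefore $\fh'$ acts irreducibly.

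Any two weights of $\C^{2g}$ are thus joined by a chain of roots of $\fh'$. The difference of two distinct weights is always a root of $\fg$, and the roots of $\fh'$ form a closed subsystem. It follows that $\fh' = \fg(\C)$. Now $\fh$ is a nonzero ideal of $\fg(\C)$, so $H$ contains $\Sp_{2g}(\C)$.
\end{proof}

\begin{lemma} \label{null}
There is a positive integer $c$, depending only on $g$, with the following property. Let $H \subseteq \GSp_{2g}(\Z_\ell)$ be a closed subgroup and let $M$ be a positive integer. Assume that $\Z_\ell[H^J] \supseteq M \Mat_{2g}(\Z_\ell)$ and that $\Delta(\gamma)$ divides $M$ in $\Z_\ell$ for some $\gamma \in H$. Then the span of $\Ad H$ contains $cM^c \End(\fg(\Z_\ell))$.
\end{lemma}
\begin{proof}
Put $r = 4g^2$ and let $(\gamma, h_1, \dots, h_r)$ be the universal point of $\GSp_{2g}^{r+1}$ over $\Z$. Let $\mathfrak{a}$ be the ideal generated by the determinants of all $r$-tuples of words in $h_1^J, \dots, h_r^J$, viewed as vectors in $\Mat_{2g}$. Define $\mathfrak{b}$ in the same way from words in $\Ad\gamma, \Ad h_1, \dots, \Ad h_r$, viewed as vectors in $\End(\fg)$. By Lemma \ref{complex} and Burnside's theorem, $\Delta(\gamma)\mathfrak{a}$ vanishes at every complex zero of $\mathfrak{b}$. The Nullstellensatz gives a positive integer $c_1$ with $c_1 (\Delta(\gamma)\mathfrak{a})^{c_1} \subseteq \mathfrak{b}$.

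By Nakayama's lemma, we may specialize the $h_i$ to elements of $H$ whose $J$th powers span the same module as all $J$th powers. Then $\mathfrak{a}$ becomes the index ideal of $\Z_\ell[H^J]$, which contains $M^r$. So the index of the span of $\Ad H$ divides $c_1 M^{(r+1)c_1}$.
\end{proof}

\subsection{Congruence subgroups}

\begin{lemma} \label{level}
Let $H \subseteq \GSp_{2g}(\Z_\ell)$ be a closed subgroup. Assume that $\Z_\ell[H^J] \supseteq \ell^a \Mat_{2g}(\Z_\ell)$ and that the span of $\Ad H$ contains $\ell^a \End(\fg(\Z_\ell))$. Then $H \supseteq \Gamma(\ell^{3a+1})$. If $a = 0$ and $\ell > \ell_0$, then $H \supseteq \Sp_{2g}(\Z_\ell)$.
\end{lemma}
\begin{proof}
We first find $u \in H$ in $\Gamma(\ell^b) \setminus \Gamma(\ell^{b+1})$, with $\ell^b > 2$ and $b \leq 2a+1$. If $\ell \leq \ell_0$, the $J$th powers are trivial modulo $\ell^2$. If $\ell > \ell_0$ and $H$ modulo $\ell$ has order prime to $\ell$, they commute modulo $\ell$. They cannot all commute modulo $\ell^{2a+1}$, because the algebra they generate contains $\ell^a \Mat_{2g}(\Z_\ell)$. In these two cases we take $u$ to be a commutator of $J$th powers.

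In the remaining case $\ell > \ell_0$, and $H$ contains an element $1 + X$ with $X$ nonzero and nilpotent modulo $\ell$. Since $X^\ell \equiv 0 \pmod{\ell^2}$, we have $(1+X)^\ell = 1 + \ell Y$ with $Y$ nonzero and nilpotent modulo $\ell$. If $1 + \ell Y$ commuted with $H$ modulo $\ell^{a+2}$, then $Y$ would be a scalar modulo $\ell$. So we take $u$ to be a commutator of $1 + \ell Y$ with an element of $H$.

Replacing $u$ by a power, we may assume that $a+1 \leq b \leq 2a+1$. The image of $H \cap \Gamma(\ell^b)$ in $\fg(\Z/\ell^b\Z)$ is stable under $\Ad H$ and contains a primitive vector. It therefore contains $\ell^a \fg(\Z/\ell^b\Z)$, and \S\ref{symp}(b) gives $H \supseteq \Gamma(\ell^{a+b})$.

Now let $a = 0$ and $\ell > \ell_0$. Only the last case can occur. The logarithms of the unipotent elements of $H$ modulo $\ell$ span a nonzero $\Ad H$-stable subspace, which must be $\fg(\F_\ell)$. By Nori's theorem, $H$ modulo $\ell$ contains the perfect group $\Sp_{2g}(\F_\ell)$. So $H \cap \Sp_{2g}(\Z_\ell)$ maps onto $\Sp_{2g}(\F_\ell)$, and it contains $\Gamma(\ell)$.
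\end{proof}

\section{Proof of Theorem \ref{main}, assuming two propositions}

The first proposition is about groups alone and is proved in \S\ref{sec-prop-1}. The second contains all of the arithmetic and is proved in \S\ref{sec-prop-2}.

\begin{proposition} \label{prop-1}
Let $G \subseteq \GSp_{2g}(\Z_\cL)$ be a closed subgroup and let $M \geq 2$ be an integer. Assume for every $\ell \in \cL$ that $\Z_\ell[G_\ell^J] \supseteq M \Mat_{2g}(\Z_\ell)$ and that $\Delta(\gamma)$ divides $M$ for some $\gamma \in G_\ell$. Then
\[ [\Sp_{2g}(\Z_\cL) : G \cap \Sp_{2g}(\Z_\cL)] \leq M^{O(1)}. \]
\end{proposition}

\begin{proposition} \label{prop-2}
Let $A/K$ be a principally polarized abelian variety of dimension $g$ with $\End_{\overline{K}}(A) = \Z$ and Galois image $G$. Assume that above $p$ there are at least $n \geq 1$ primes of norm at most $q$ at which $A$ has good reduction and Frobenius has distinct eigenvalues. Define $\Theta$ as in Theorem \ref{main}. Then there is a positive integer $M \leq \Theta^{O(1)}$ such that
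\[ \Z_\ell[G_\ell] \supseteq M \Mat_{2g}(\Z_\ell) \quad \text{for every } \ell \neq p. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be a rational prime above which the assumption holds. For $\ell \neq p$, let $\ell^{a_\ell}$ be the exponent, possibly infinite, of $\Mat_{2g}(\Z_\ell)/\Z_\ell[G_\ell^J]$. Take a finite set $L$ of primes other than $p$, and let $K'$ be the field cut out by $G_K \to \prod_{\ell \in L} G_\ell/G_\ell^J$.

The group of $K'/K$ has exponent dividing $J$, and the extension is unramified at our $n$ primes. So $K'$ has at least $n[K':K]/J$ primes above them, each generic and of norm at most $q^J$. Frobenius at a generic prime has distinct eigenvalues. Proposition \ref{prop-2} thus applies over $K'$, with $\Theta$ replaced by a number at most $J\Theta^J$. It gives $\prod_{\ell \in L} \ell^{a_\ell} \leq \Theta^{O(1)}$. As $L$ is arbitrary, the same bound holds for the product over all $\ell \neq p$.

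If $\gamma$ is Frobenius at one of the $n$ primes, then $\Delta(\gamma)$ is a nonzero rational number, independent of $\ell \neq p$, whose numerator has absolute value at most $q^{O(1)}$. Hence there is an integer $M_p \leq \Theta^{O(1)}$ that satisfies the hypotheses of Proposition \ref{prop-1} at every $\ell \neq p$. This proves the last assertion of the theorem. Given two such primes $p_1$ and $p_2$, the integer $M_{p_1}M_{p_2}$ satisfies them at every $\ell$.
\end{proof}

\section{Proof of Proposition \ref{prop-1}} \label{sec-prop-1}

Put $M_1 = cM^c$, with $c$ as in Lemma \ref{null}. Let $m$ be the product of the primes in $\cL$ that divide $M_1$ or are at most $\ell_0$. Lemmas \ref{null} and \ref{level} give $G_\ell \supseteq \Gamma(\ell^{3v_\ell(M_1)+1})$ for all $\ell$, and $G_\ell \supseteq \Sp_{2g}(\Z_\ell)$ for $\ell \nmid m$.

First let $\ell \nmid m$. The simple group $\PSp_{2g}(\F_\ell)$ is not a subquotient of $\GL_{2g}(\Z_{\ell'})$ for any $\ell' \neq \ell$. For $g \geq 2$ this holds because its Sylow $\ell$-subgroups are nonabelian, while those of $\GL_{2g}(\F_{\ell'})$ are abelian when $\ell > 2g$. For $g = 1$ it is in \cite[Chapter IV]{Se1}. Let $N_\ell$ be the group of elements of $G$ that are trivial away from $\ell$. By Goursat's lemma, $\PSp_{2g}(\F_\ell)$ is not a subquotient of $G_\ell/N_\ell$. So $N_\ell$ modulo $\ell$ contains $\Sp_{2g}(\F_\ell)$, and $N_\ell \supseteq \Sp_{2g}(\Z_\ell)$ by the lifting lemma (\cite[Chapter IV]{Se1}, \cite[Corollary 3.7]{May}). Thus
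\begin{equation} \label{good-part}
G \supseteq \prod_{\ell \in \cL,\ \ell \nmid m} \Sp_{2g}(\Z_\ell).
\end{equation}

Next let $G'$ be the kernel of reduction modulo $m$ on $G$, and let $i \leq m^{4g^2}$ be its index. For $\ell \mid m$ the group $G'_\ell$ is pro-$\ell$, so the image of $G'$ in $\prod_{\ell \mid m} \GSp_{2g}(\Z_\ell)$ is $\prod_{\ell \mid m} G'_\ell$. Each $G'_\ell$ contains the $i$th powers in $G_\ell$, and hence contains $\Gamma(\ell^{b_\ell})$ for $b_\ell = 3v_\ell(M_1) + 2 + v_\ell(i)$.

The closed commutator subgroup of $G'$ lies in $\Sp_{2g}(\Z_\cL)$. By \S\ref{symp}(c), its projection to the primes dividing $m$ contains $\prod_{\ell \mid m} \Gamma(\ell^{2b_\ell+1})$. With (\ref{good-part}), this shows that $G$ contains the principal congruence subgroup of $\Sp_{2g}(\Z_\cL)$ of level $M_1^6 m^5 i^2$. This level is at most $M^{O(1)}$, and the proposition follows.

\section{Points with many small primes} \label{spread}

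This section contains the Diophantine argument. We fix the following data, which in \S\ref{sec-prop-2} will come from a finite list depending only on $g$:
\begin{itemize}
\item a closed subscheme $\cU \subseteq \A^r$ over $\Z[1/m_0]$, with coordinates $x_1, \dots, x_r$;
\item a closed subvariety $V \subseteq \cU_\Q \times \A^t$, with further coordinates $w_1, \dots, w_t$;
\item a finite set $\cF$ of polynomial $1$-forms on $\A^{r+t}_\Q$ that contains, for each $j$, a form
\begin{equation} \label{solved}
dw_j - \sum_{i=1}^r c_{ij}(x,w)\, dx_i.
\end{equation}
\end{itemize}
A morphism to $V$ is \textit{horizontal} if every form in $\cF$ pulls back to zero. A subvariety of $V$ is horizontal if these forms vanish on its smooth locus.

\begin{proposition} \label{spreading}
Let $p \nmid m_0$, and let $\cY$ be an \'etale scheme over $\cU \otimes \Z_{(p)}$. Let $\Phi : \cY \to \cU \times \A^t$ be a morphism over $\cU$ that induces a horizontal morphism $\cY_\Q \to V$. Let $y \in \cY(K)$ and $z = \Phi(y)$. Assume that $y$ is integral at $n \geq 1$ primes of $K$ above $p$, of norm at most $q$, and that its reductions at these primes occupy at most $\nu$ closed points of $\cY$. Put
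\[ \Xi = \max\{2,\ h(z),\ [K:\Q]/n,\ \nu,\ \log q\}. \]
Then $z$ lies on a horizontal $\Q$-irreducible subvariety of $V$ of size at most $\Xi^{O(1)}$.
\end{proposition}

The degree of $\cY$ over $\cU$ does not enter the bound.

\begin{proof}
Let $Z \subseteq V$ be a $\Q$-irreducible subvariety through $z$ of size at most $S$, where $S \geq \Xi$. We show that if $Z$ is not horizontal, then some polynomial of size $S^{O(1)}$ vanishes at $z$ but not on $Z$. The proposition follows by starting from a component of $V$ and applying Lemma \ref{sizes}(1) at most $r+t$ times.

\smallskip
\textit{Step 1: derivations.} Let $Z_1$ be the closure of the image of $Z$ in $\cU_\Q$, and let $s$ be its dimension. We have $\deg Z_1 \leq S$. Number the coordinates so that $x_1, \dots, x_s$ are algebraically independent on $Z_1$. For $j > s$, let $P_j$ be the polynomial that Lemma \ref{sizes}(2) attaches to $x_j$. Let $c_0$ be a common denominator for the coefficients of the forms in $\cF$. For $1 \leq a \leq s$, put
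\[
\xi_a = c_0 \prod_{j > s} \frac{\partial P_j}{\partial x_j} \cdot \left( \frac{\partial}{\partial x_a} - \sum_{j > s} \frac{\partial P_j/\partial x_a}{\partial P_j/\partial x_j} \, \frac{\partial}{\partial x_j} \right),
\qquad
\tilde{\xi}_a = \xi_a + \sum_{i,j} c_{ij}\, \xi_a(x_i) \frac{\partial}{\partial w_j}.
\]
These are derivations of $\Z[x]$ and $\Z[x,w]$ whose coefficients have size $S^{O(1)}$. The $\xi_a$ preserve the ideal of $Z_1$ and form a basis of the derivations of $\Q(Z_1)$.

Let $\cZ_1$ be the flat closure of $Z_1$ over $\Z_{(p)}$, and put $\cY_1 = \cY \times_{\cU} \cZ_1$. The point $y$ and its reductions lie on $\cY_1$. As $\cY_1$ is \'etale over $\cZ_1$, each $\xi_a$ extends to $\cY_1$. Since $\cY_1$ is flat and $\Phi$ kills the forms (\ref{solved}), we have
\begin{equation} \label{chain}
\xi_a(\Phi^* F) = \Phi^*(\tilde{\xi}_a F) \quad \text{on } \cY_1, \text{ for all } F \in \Z[x,w].
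\end{equation}

\smallskip
\textit{Step 2: the local rings.} Let $(\cO,\fm)$ be the local ring of $\cY_1$ at one of the reductions of $y$, and let $\F$ be its residue field. By \'etaleness, $\cO/\fm^m$ is the quotient of $\cO(\cZ_1) \otimes W(\F)$ by the $m$th power of an ideal $(p, x_1 - a_1, \dots, x_r - a_r)$. It is therefore killed by $p^m$ and generated over the Witt ring $W(\F)$ by the polynomials of degree less than $m$. In $\cO(\cZ_1) \otimes W(\F)$ these span a free module, of rank at most $Sm^s$ by Lemma \ref{sizes}(3). Hence
\begin{equation} \label{length}
|\cO/\fm^m| \leq q^{S m^{s+1}}.
\end{equation}

\smallskip
\textit{Step 3: the auxiliary polynomial.} Let $P \in \Z[x,w]$ have size $S^{O(1)}$, and let $\xi$ be zero or one of the $\tilde{\xi}_a$. We claim that there are an integer $e \leq S^{O(1)}$ and polynomials $Q_0, \dots, Q_{e-1} \in \Z[x_1,\dots,x_s]$, not all zero, for which $F = \sum_i Q_i P^i$ has the following property:
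\begin{equation} \label{aux}
\text{for } 0 \leq i < e, \text{ the polynomial } \xi^i F \text{ has size at most } S^{O(1)} \text{ and vanishes at } z.
\end{equation}

Let $e \geq 3$, and consider $Q_i$ of degree less than $e$ in each variable, with coefficients of absolute value less than $2^e$. Then $\xi^i F$ has size at most $S^{O(1)} e \log e$ for $i < e$. The same bound holds for the height of the number $(\xi^i F)(z)$, because $h(z) \leq S$. A nonzero element of $K$ with valuation at least $m$ at each of $n$ primes has height at least
\[ \frac{nm \log 2}{[K:\Q]} \geq \frac{m \log 2}{S}. \]
So we may choose $m \leq S^{O(1)} e \log e$ such that $(\xi^i F)(z)$ vanishes as soon as it has valuation at least $m - e$ at our $n$ primes.

There are $2^{e^{s+2}}$ tuples $(Q_i)$ with coefficients in $[0,2^e)$. By (\ref{length}), the classes of $\Phi^*F$ in the rings $\cO/\fm^m$ take at most $q^{\nu S m^{s+1}}$ joint values. The logarithm of this number is at most $S^{O(1)} (e \log e)^{s+1}$. For a suitable $e \leq S^{O(1)}$, two tuples therefore give the same classes. Their difference is a nonzero tuple with $\Phi^* F \in \fm^m$ at each reduction of $y$. A derivation maps $\fm^j$ into $\fm^{j-1}$, so (\ref{chain}) gives $\Phi^*(\xi^i F) \in \fm^{m-i}$. Evaluating at $y$ proves (\ref{aux}).

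\smallskip
\textit{Step 4: conclusion.} Suppose first that $\dim Z > s$. Some $w_j$ is then transcendental over $\Q(Z_1)$. Take $P = w_j$ and $\xi = 0$. The resulting $F$ vanishes at $z$ but not on $Z$.

Suppose now that $\dim Z = s$. Lemma \ref{sizes}(2) attaches a polynomial $P_{w_j}$ to each $w_j$. Assume that $\xi P$ is nonzero on $Z$ for some $\xi = \tilde{\xi}_a$ and some $P = P_{w_j}$. Apply Step 3, and let $i$ be least with $Q_i \neq 0$. Since $P$ vanishes on $Z$, we have $\xi^i F = i!\, Q_i \cdot (\xi P)^i \neq 0$ on $Z$, while $\xi^i F$ vanishes at $z$.

In the remaining case, each $\tilde{\xi}_a$ agrees on the coordinates with the unique extension of $\xi_a$ to $\Q(Z)$. The $\tilde{\xi}_a$ are then tangent to $Z$ and span its generic tangent space. As $Z$ is not horizontal, the polynomial $\eta(\tilde{\xi}_a)$ is nonzero on $Z$ for some $\eta \in \cF$ and some $a$. By (\ref{chain}), its pullback to $\cY_1 \otimes \Q$ is $(\Phi^*\eta)(\xi_a) = 0$. So it vanishes at $z$.
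\end{proof}

\section{Proof of Proposition \ref{prop-2}} \label{sec-prop-2}

Put $k = (2g)!$ and $g' = 8kg$, and choose $m_0 \in \{3,4\}$ prime to $p$.

\subsection{The differential equations} \label{ode}
Consider the moduli schemes over $\Z[1/m_0]$ of principally polarized abelian varieties of dimensions $g$ and $g'$ with level $m_0$ structure. Cover each by finitely many affine open sets on which the first de Rham cohomology has a basis adapted to the Hodge filtration. Fix such bases, and fix closed embeddings of these open sets in affine spaces.

Let $\cU$ and $\cU'$ be members of the two covers, with de Rham bundles $\cH$ and $\cH'$. For a point $u$ of $\cU$, write $A_u$ for the corresponding abelian variety. Let $V$ be the variety over $\Q$ of triples $(u,u',\psi)$, where $u \in \cU$, $u' \in \cU'$, and $\psi : \cH'_{u'} \to \cH_u^{8k}$ is an isomorphism of filtered spaces. We take for $x$ the coordinates of $u$, and for $w$ the coordinates of $u'$ and the entries of $\psi$ and $\psi^{-1}$.

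The Gauss--Manin connections give a matrix $\nabla\psi$ of $1$-forms on $V$. Its entries and the $dx_i$ generate $\Omega^1_V$. Indeed, modulo these forms, the Kodaira--Spencer matrix of $\cH'$ vanishes. The entries of that matrix generate $\Omega^1_{\cU'}$, and it follows that $d\psi$ vanishes too. So the module generated by the entries of $\nabla\psi$ contains forms of the shape (\ref{solved}). Let $\cF$ consist of these forms and of polynomial lifts of the entries of $\nabla\psi$. A morphism to $V$ is then horizontal exactly when $\psi$ is flat along it.

We have $h(u) \ll h(A_u) \ll h(u) + 1$, and likewise on $\cU'$, by Faltings' comparison of heights \cite[\S 3]{Fa}. We also need to bound the height of $\psi$. Let $E_8$ be the even unimodular positive definite lattice of rank $8$. It gives $A_u^k \otimes E_8 \cong A_u^{8k}$ a principal polarization.

\begin{lemma} \label{height}
Let $z = (u,u',\psi) \in V(\overline{\Q})$. Assume that $\psi$ is induced by an isogeny $\phi$ from $A_u^k \otimes E_8$ that multiplies the polarization by $N$. Then $h(z) \ll h(A_u) + \log N$.
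\end{lemma}
\begin{proof}
An isogeny changes the Faltings height by at most half the logarithm of its degree, which bounds $h(u')$.

For $\psi$, let $\mathcal{G}$ be the semi-abelian scheme over a smooth toroidal compactification of the moduli stack over $\Z$ \cite[Chapter IV]{FC}. The base is regular and the fibers are connected, so the rigidified Poincar\'e bundle extends uniquely to a biextension on $\mathcal{G} \times \mathcal{G}$. As in \cite[Chapter I]{MM}, it extends the universal vector extension, whose Lie algebra extends the de Rham bundle. This gives a norm on the de Rham cohomology at each finite place, after an extension that makes the reduction semistable. Homomorphisms extend to semi-abelian models and respect the extended Poincar\'e bundles, by uniqueness. So they do not increase these norms. At the infinite places we use the Hodge norms, for which $\phi$ and $N\phi^{-1}$ have operator norm $O(\sqrt{N})$.

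Our fixed bases and their duals have poles of bounded order on the compactifications, and the Hodge norms have logarithmic singularities \cite{Mu}. So at each place $v$, the norm above and the sup norm in the basis differ by a factor of at most $c_v \max(1,|u|_v)^{O(1)}$, and likewise for $u'$. Here $c_v$ depends only on the place of $\Q$ below $v$, and is $1$ for almost all of them. Apply this to the isogenies $\phi$ and $N\phi^{-1}$ and sum over $v$. We find that $\psi$ and $\psi^{-1}$ have height $O(h(u) + h(u') + \log N + 1)$.
\end{proof}

\subsection{Choosing a point of small degree}

\begin{lemma} \label{special}
Let $u \in \cU(\C)$ satisfy $\End(A_u) = \Z$, and let $R \geq 2$. There is a polynomial $f \in \C[x]$ of degree at most $R^{O(1)}$, with $f(u) \neq 0$, that vanishes at every point of $\cU(\C)$ whose abelian variety has an endomorphism $e \notin \Z$ with $\Tr(ee^\dagger) \leq R$.
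\end{lemma}
\begin{proof}
Let $B$ have such an endomorphism. On $B^2$, with the product polarization, put
\[ \sigma = \begin{pmatrix} 0 & e \\ -e^\dagger & 0 \end{pmatrix}, \qquad m = \deg(1+\sigma), \qquad \epsilon = m(1-\sigma)(1+\sigma)^{-1}. \]
Since $\sigma^\dagger = -\sigma$, we have $1 \leq m \leq R^{O(1)}$, and $\epsilon$ is an endomorphism with $\epsilon^\dagger\epsilon = m^2$. It is not in $\Mat_2(\Q)$, because $\sigma$ is not. Its kernel $L$ is maximal isotropic in $B^2[m^2]$, and $B^2/L \cong B^2$ as principally polarized varieties.

Call a maximal isotropic subgroup of $B^2[m^2]$ \textit{standard} if it is the kernel of some $\epsilon_0 \in \Mat_2(\Z)$ with $\epsilon_0^\dagger \epsilon_0 = m^2$. If $L$ is standard, then $\epsilon\epsilon_0^{-1}$ is an automorphism of the polarized variety $B^2$ outside $\Mat_2(\Z)$. The points with such an automorphism form a fixed closed subset of $\cU_\C$ that avoids $u$. A polynomial of degree $O(1)$ vanishes on it and not at $u$.

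For the other subgroups, fix a vector $\mathbf{s}$ of Siegel modular forms of one weight that embeds the coarse moduli space in dimension $2g$ in projective space. If $L \subseteq A_u^2[m^2]$ is not standard, then $A_u^2/L \not\cong A_u^2$, since $\End(A_u) = \Z$. So there is an alternating bilinear form $\beta$ for which
\[ B \longmapsto \prod_{m \leq R^{O(1)}} \ \prod_{L \text{ not standard}} \beta\big(\mathbf{s}(B^2), \mathbf{s}(B^2/L)\big) \]
does not vanish at $A_u$. Here the Hodge bundles of $B^2$ and $B^2/L$ are identified by the isogeny. The product is a modular form of genus $g$ and weight at most $R^{O(1)}$. It vanishes whenever $B^2/L \cong B^2$ for one of these $L$. The ring of modular forms is finitely generated, so on $\cU$ the product is a polynomial of degree at most $R^{O(1)}$. Multiplying our two polynomials gives $f$.
\end{proof}

\begin{lemma} \label{point}
Let $Z \subseteq V$ be $\Q$-irreducible of size at most $S$. Let $Z^0$ be a geometric component of $Z$ containing a point with $\End(A_u) = \Z$. Then $Z^0$ contains such a point whose degree and height are at most $S^{O(1)}$.
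\end{lemma}
\begin{proof}
Choose coordinates $X_1, \dots, X_s$ that form a transcendence basis of $\Q(Z)$, and let $P_Y$ be as in Lemma \ref{sizes}(2) for each other coordinate $Y$. Away from the zeros of the leading coefficients of the $P_Y$, the projection $Z^0 \to \A^s$ is finite and surjective.

Let $R \geq 2$, and take $f$ from Lemma \ref{special} for the given point. The image of $Z^0 \cap \{f = 0\}$ in $\A^s$ lies in a hypersurface of degree at most $(SR)^{O(1)}$. Some point of $\Z^s$ with entries in $[0,(SR)^{O(1)}]$ avoids this hypersurface and the zeros of the leading coefficients. A point of $Z^0$ above it has $f \neq 0$, degree at most $S^{O(1)}$, and height at most $S^{O(1)} \log R$.

If the abelian variety at that point has an endomorphism outside $\Z$, then Theorem \ref{MW}(2) gives one with $\Tr(ee^\dagger) \leq (S \log 2R)^{O(1)}$. Taking $R$ to be a large enough fixed power of $S$ makes this at most $R$, which contradicts $f \neq 0$.
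\end{proof}

\subsection{Galois-stable subgroups}
Let $A$, $K$, $p$, $n$, and $q$ be as in Proposition \ref{prop-2}, and let $N$ be a positive integer prime to $p$. Let $v_0$ be one of the $n$ primes. For each $\ell \mid N$, choose an extension $F_\ell/\Q_\ell$ of degree $k$ that splits the Frobenius polynomial at $v_0$, and let $W_\ell$ be its ring of integers. Put $W = \prod_{\ell \mid N} W_\ell/NW_\ell$. A basis of $W$ over $\Z/N\Z$ identifies $A[N] \otimes W$ with $A^k[N]$. Finally, put
\[ \Theta_N = \Theta \cdot \tau(N) \cdot \log 3N. \]

\begin{lemma} \label{count}
If $v$ is one of the $n$ primes, then at most $(q\,\tau(N))^{O(1)}$ of the $W$-submodules of $A[N] \otimes W$ are stable under a Frobenius element $\pi$ at $v$.
\end{lemma}
\begin{proof}
The discriminant $\delta$ of the Frobenius polynomial is a nonzero integer with $|\delta| \leq q^{O(1)}$. Let $\ell^a$ exactly divide $N$, and put $T = T_\ell(A) \otimes W_\ell$. We count the $W_\ell[\pi]$-lattices $\Lambda$ with $\ell^a T \subseteq \Lambda \subseteq T$.

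Let $\cO$ be the maximal order of the \'etale algebra $F_\ell[\pi]$. Then $\cO T$ is free of rank one over $\cO$, so there are at most $(2gka+1)^{2g}$ choices for $\cO\Lambda$. We have $\delta\cO \subseteq W_\ell[\pi]$, and hence $\delta\cO\Lambda \subseteq \Lambda \subseteq \cO\Lambda$. Given $\cO\Lambda$, this leaves at most $\ell^{(2gk)^2 v_\ell(\delta)}$ choices for $\Lambda$. Now multiply over $\ell \mid N$.
\end{proof}

\begin{lemma} \label{stable}
Let $C \subseteq A[N] \otimes W$ be a $G_K$-stable $W$-submodule. There is a positive integer $M \leq \Theta_N^{O(1)}$ such that $C$ is stable under $M \End(A[N])$.
\end{lemma}
\begin{proof}
We begin with a form of Zarhin's trick. The lattice $E_8 \otimes \Z_\ell$ is a sum of hyperbolic planes for every $\ell$. So $E_8/NE_8 = E_+ \oplus E_-$, with $E_\pm$ isotropic and free of rank $4$. Let $C^\perp \subseteq A^k[N]$ be the orthogonal complement of $C$ for the Weil pairing. Then
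\[ L_C = (C \otimes E_+) \oplus (C^\perp \otimes E_-) \]
is maximal isotropic in $(A^k \otimes E_8)[N]$. The quotient $B_C = (A^k \otimes E_8)/L_C$ is principally polarized, and the quotient map $\phi$ multiplies the polarization by $N$. Note that $L_C$ determines $C$.

Both $A$ and $B_C$ acquire a level $m_0$ structure over an extension $K_1/K$ of degree $O(1)$. Choose a prime of $K_1$ above each of our $n$ primes. For some pair $(\cU,\cU')$, the reductions of $A$ and $B_C$ lie in $\cU$ and $\cU'$ at $\gg n$ of these primes.

Over $\cU \otimes \Z_{(p)}$, the choices of a $W$-submodule $C$ and of a level $m_0$ structure on $B_C$ form a finite \'etale scheme. Let $\cY$ be its open part where $B_C$ lies in $\cU'$. The isogeny $\phi$ has degree prime to $p$, so it induces a flat filtered isomorphism $\psi$ over $\cY$. This defines a morphism $\Phi$ as in Proposition \ref{spreading}. Our data give a point $y \in \cY(K_1)$, integral at the chosen primes. Put $z = \Phi(y)$.

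There are at most $q^{O(1)}$ principally polarized abelian varieties of dimension $g$ over the fields of characteristic $p$ with at most $q$ elements. Indeed, each gives a point of the moduli scheme over an extension of degree $O(1)$, and has $O(1)$ twists. Given such a variety, Lemma \ref{count} bounds the number of choices for $C$, and there are $O(1)$ level structures. So the reductions of $y$ occupy at most $(q\,\tau(N))^{O(1)}$ closed points. Lemma \ref{height} gives $h(z) \ll h(A) + \log N$. By Proposition \ref{spreading}, the point $z$ lies on a horizontal variety $Z$ of size at most $\Theta_N^{O(1)}$.

Embed $\overline{K}$ in $\C$, and let $Z^0$ be a geometric component of $Z$ through $z$. Lemma \ref{point} gives a point $z^* = (u^*,u'^*,\psi^*)$ of $Z^0$, of degree and height at most $\Theta_N^{O(1)}$, such that $A^* = A_{u^*}$ has geometric endomorphism ring $\Z$.

On a resolution of $Z^0$, which is connected, $\psi$ is flat and respects the Hodge filtrations. It preserves integral cohomology at a point above $z$, and hence everywhere. So $\psi^*$ is induced by an isogeny $\phi^*$. This isogeny is defined over $\Q(z^*)$, because its matrix $\psi^*$ is. Parallel transport along a path gives an isomorphism $H_1(A,\Z) \cong H_1(A^*,\Z)$ that carries $\ker\phi$ to $\ker\phi^*$. It carries $C$ to a subgroup $C^* \subseteq (A^*)^k[N]$. The kernel of $\phi^*$ determines $C^*$, so $C^*$ is defined over $\Q(z^*)$.

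By Theorem \ref{MW}(1), there is an isogeny $(A^*)^k \to (A^*)^k/C^*$ of degree $M \leq \Theta_N^{O(1)}$. Write $T = H_1(A^*,\Z)$ and $C^* = \Lambda/T^k$. Since $\End(A^*) = \Z$, this isogeny is a matrix $b \in \GL_k(\Q)$, and $bT^k$ has index $M$ in $\Lambda$. The diagonal action of $\End(T)$ commutes with $b$. Therefore
\[ M \End(T)\, \Lambda \subseteq \End(T)\, bT^k = bT^k \subseteq \Lambda. \]
Transporting this inclusion back to $A$ proves the lemma.
\end{proof}

\subsection{End of the proof}
For $\ell \neq p$, put $R_\ell = \Z_\ell[G_\ell]$, and let $\ell^{a_\ell}$ be the exponent, possibly infinite, of $\Mat_{2g}(\Z_\ell)/R_\ell$. Let $N$ be any positive integer prime to $p$ with $v_\ell(N) \leq a_\ell$ for all $\ell$. It suffices to show that $N \leq \Theta^{O(1)}$.

Let $\pi$ be a Frobenius element at $v_0$, and let $\delta$ be the discriminant of its characteristic polynomial. For $\ell \mid N$, put $T = T_\ell(A) \otimes W_\ell$ and $R = R_\ell \otimes W_\ell$. Choose primitive eigenvectors $t_1, \dots, t_{2g} \in T$ for the $2g$ eigenvalues of $\pi$, and let $e_1, \dots, e_{2g}$ be the projectors. By Lagrange interpolation $\delta e_i \in R$. We may write $\delta e_i = t_i \otimes \lambda_i$, with $\lambda_i$ in the dual of $T$.

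For each $i$, the images of the modules $Rt_i$, for $\ell \mid N$, form a $G_K$-stable $W$-submodule of $A[N] \otimes W$. Apply Lemma \ref{stable} to these $2g$ submodules, and let $M \leq \Theta_N^{O(1)}$ be the product of the resulting integers. For $X \in \End_{W_\ell}(T)$, there are then $r_i \in R$ with $MXt_i \equiv r_i t_i \pmod{N}$. Hence
\[ \delta M X = \sum_i (MXt_i) \otimes \lambda_i \equiv \sum_i r_i \cdot \delta e_i \pmod{N}, \]
and the last sum lies in $R$. As $W_\ell$ is free over $\Z_\ell$, it follows that $\delta M$ kills
\[ \Mat_{2g}(\Z_\ell)/(R_\ell + N\Mat_{2g}(\Z_\ell)). \]
This group has exponent $\ell^{v_\ell(N)}$, by the choice of $N$. So $N$ divides $\delta M$, and
\[ N \leq (\Theta \cdot \tau(N) \cdot \log 3N)^{c} \]
for some $c$ depending only on $g$. Since $\tau(N) \log 3N \ll N^{1/(2c)}$, we obtain $N \leq \Theta^{O(1)}$. This proves Proposition \ref{prop-2}, and with it Theorem \ref{main}.

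\end{document}
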